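\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{fact}[proposition]{Fact}
\DeclareMathOperator{\tcf}{tcf}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\reg}{{\sf Reg}}
\numberwithin{equation}{subsection}

\begin{document}
\title{The Revised GCH for Small Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove in {\sf ZFC} that the part of Shelah's Revised GCH concerning sets of cardinality $\nu$ requires only one exponentiation: it holds with $(2^\nu)^{+\omega}$ in place of $\beth_\omega(\nu)$. In particular, if $2^{\aleph_0}<\aleph_\omega$, then countable sets behave as predicted by the conjectured Revised GCH at $\aleph_\omega$, whatever the rest of the continuum function may be.
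\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Shelah's Revised GCH is a covering theorem that holds at all cardinals above an uncountable strong limit. It has long been asked whether the strong limit is needed, and in particular whether $\aleph_\omega$ can do the work of $\beth_\omega$. We show that it can, for the part of the theorem that speaks about countable sets, provided only that the continuum is less than $\aleph_\omega$.

Here is that special case. Assume $2^{\aleph_0}<\aleph_\omega$, and let $\lambda\geq\aleph_\omega$ be arbitrary. Then there are $n<\omega$ and a family $\mathcal P$ of $\lambda$ countable subsets of $\lambda$ such that
\begin{equation}
\label{sample}
\parbox{0.8\textwidth}{every $X\in[\lambda]^{<\aleph_\omega}$ is a union of $\aleph_n$ sets, each of which has all of its countable subsets in $\mathcal P$.}
\end{equation}
Nothing is assumed about $2^{\aleph_1}$, which may be far larger than $\lambda$. The general result is a theorem of {\sf ZFC}, and it lowers the bound $\beth_\omega(\nu)$ to $(2^\nu)^{+\omega}$ in several known applications of the Revised GCH.

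\subsection{The Revised GCH}
Recall that $\cov(\lambda,\mu,\mu,\sigma)$ is the least size of a family $\mathcal P\subseteq[\lambda]^{<\mu}$ such that each member of $[\lambda]^{<\mu}$ is covered by fewer than $\sigma$ members of $\mathcal P$.

\begin{theorem}[Shelah~\cite{460}]
\label{rgch}
If $\mu$ is an uncountable strong limit cardinal and $\lambda\geq\mu$, then $\cov(\lambda,\mu,\mu,\sigma)=\lambda$ for some $\sigma<\mu$.
\end{theorem}

Expositions can be found in~\cite{AM}, \cite{note}, and~\cite{matet}. In terms of pseudopowers, the theorem compares the size of a representation with its completeness, the two parameters studied by Eisworth in~\cite{dichotomy}. It says that a representation of size less than $\mu$, based at a singular cardinal between $\mu$ and $\lambda$, cannot reach past $\lambda$ once it is sufficiently complete.

Shelah has conjectured that the conclusion holds for $\mu=\aleph_\omega$ (see~\cite{460} and Section~1 of~\cite{666}). He also obtained it in~\cite{460} from a hypothesis limiting the size of $\pcf(A)$ for \emph{all} sets $A$ of cardinality less than $\mu$. Our hypothesis involves sets of a single cardinality.

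\subsection{The main theorem}
Throughout the paper $\nu$ is a fixed infinite cardinal, and a set is \emph{small} if its cardinality is at most $\nu$.

\begin{definition}
A limit cardinal $\mu>\nu$ is \emph{$\nu$-closed} if $\tau^\nu<\mu$ for all $\tau<\mu$.
\end{definition}

By Hausdorff's formula, the least $\nu$-closed cardinal is $(2^\nu)^{+\omega}$. The least strong limit above $\nu$ is $\beth_\omega(\nu)$, and the gap between the two can be arbitrarily large.

\begin{theorem}[{\sf Main Theorem}]
\label{main}
Suppose $\mu$ is $\nu$-closed and $\lambda\geq\mu$. Then there are a cardinal $\sigma<\mu$ and a family $\mathcal P\subseteq[\lambda]^{\leq\nu}$ of cardinality $\lambda$ such that every $X\in[\lambda]^{<\mu}$ is the union of at most $\sigma$ sets $Y$ satisfying
\begin{equation}
[Y]^{\leq\nu}\subseteq\mathcal P.
\end{equation}
\end{theorem}

If the conclusion of Theorem~\ref{rgch} holds at a $\nu$-closed $\mu$, then we get such a $\mathcal P$ by collecting the small subsets of the members of a covering family. So Theorem~\ref{main} is the trace of Shelah's conjecture on sets of cardinality $\nu$, and (\ref{sample}) is the case $\nu=\aleph_0$, $\mu=\aleph_\omega$. We do not prove the conjecture itself, and for strong limit $\mu$ our theorem gives nothing new.

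\subsection{Consequences}
Several combinatorial applications of the Revised GCH use only this trace. We treat three of them. Put $\mu=(2^\nu)^{+\omega}$.
\begin{itemize}
\item If $\lambda\geq 2^\nu$, then a family of subsets of $\lambda$ of cardinality $\mu$, any two of which meet in fewer than $\nu$ points, has at most $\lambda$ members.
\item If $\rho\geq\mu$, then a family of sets of cardinality $\rho$, any two of which meet in fewer than $\nu$ points, can be made disjoint by deleting fewer than $\rho$ points from each set.
\item A graph with list-chromatic number at most $\nu$ has coloring number at most~$\mu$.
\end{itemize}
The best {\sf ZFC} bounds previously known to us are in terms of $\beth_\omega(\nu)$. The first comes directly from Theorem~\ref{rgch}, and the others are due to Soukup~\cite{soukup} and Kojman~\cite{splitting,alon}. Shelah showed in~\cite{1052} that improving the bound for graphs is a problem about strengthening the Revised GCH.

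\subsection{The method}
Our starting point is Shelah's. One takes a minimal counterexample, represents the members of one witness by means of a second witness, and exchanges the order of two limits. The exchange is a pigeonhole argument on the subsets of a witness, and this is where the strong limit is used.

We apply the pigeonhole principle only to small subsets. The price is that a cardinal gets replaced by a whole set of smaller cardinals, and not by a single one. The index sets then change at every step, so there is no decreasing sequence of ordinal functions to contradict. What takes its place is a coloring, defined by recursion on the cardinals involved. It uses only countably many colors, so one color is always cofinal among the small subsets of a set, and this allows information to be passed back up through the replacements.

Two other ingredients are borrowed. Lemma~\ref{finite} is a uniform version of the argument with transitive generators by which Eisworth~\cite[Section~2]{dichotomy} reduces the size of a representation, extending a result in Chapter~VIII of~\cite{cardarith}. The passage from pcf theory to covering uses Shelah's characteristic functions, together with a descent through cardinalities like the one in proofs of the cov vs.\ pp theorem (see~\cite{cardarith} and~\cite{covering}).

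\subsection{Structure of the paper}
\begin{itemize}
\item Section~2 lists the facts we quote, introduces tame sets, and proves two preparatory lemmas.
\item Section~3 proves the pcf version of the main theorem.
\item Section~4 converts it into Theorem~\ref{main}.
\item Section~5 contains the applications, and Section~6 closes with questions.
\end{itemize}

\section{Tame sets}

\subsection{What we need from pcf theory}
Our notation follows~\cite{AM}, where all of the following results of Shelah are proved. A set $A$ of regular cardinals is progressive if $|A|<\min(A)$, and $J_{<\theta}[A]$ is the ideal of those $B\subseteq A$ with $\pcf(B)\subseteq\theta$.

\begin{fact}[{\cite[Section 3]{AM}}]
\label{basic}
Let $A$ be nonempty and progressive.
\begin{enumerate}
\item $\pcf(A)$ has a largest member, $\min\pcf(A)=\min(A)$, and $|\pcf(A)|\leq 2^{|A|}$. Also $\pcf(B\cup C)=\pcf(B)\cup\pcf(C)$ for $B,C\subseteq A$.
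\item If $B\subseteq\pcf(A)$ and $|B|<\min(A)$, then $\pcf(B)\subseteq\pcf(A)$.
\item $\prod A/J_{<\theta}[A]$ is $\theta$-directed.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Section 2]{AM}}]
\label{eub}
Let $J$ be a proper ideal on a set $A$ of regular cardinals. Let $\kappa$ and $\tau$ be regular, with $|A|<\kappa$ and $\kappa^{++}<\min(A\cup\{\tau\})$. If $\prod A/J$ is $\tau$-directed, then some $<_J$-increasing $\tau$-sequence in $\prod A$ has an exact upper bound $g$ with $\cf(g(\rho))\geq\kappa$ for $J$-almost all $\rho\in A$.
\end{fact}

\begin{fact}[{\cite[Sections 4 and 6]{AM}, \cite[Claim 6.7]{430}}]
\label{generators}
Let $A$ be a set of regular cardinals with $|A|^+<\min(A)$. There are sets $G_\rho\subseteq A$ for $\rho\in A$ such that
\begin{enumerate}
\item $\max\pcf(G_\rho)=\rho$,
\item $\rho'\in G_\rho$ implies $G_{\rho'}\subseteq G_\rho$, and
\item if $D\subseteq A$ and $\pcf(D)\subseteq A$, then $D\subseteq\bigcup_{\rho\in F}G_\rho$ for some finite $F\subseteq\pcf(D)$.
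\end{enumerate}
\end{fact}

For the last fact, let $\chi$ be a sufficiently large regular cardinal and let $<^*$ well-order $H(\chi)$. All models are elementary submodels of $(H(\chi),\in,<^*)$. For regular $\kappa$, a model $N$ is \emph{$\kappa$-presentable} if it is the union of an increasing continuous chain $\langle N_i:i<\kappa\rangle$ of models of cardinality $\kappa$, with $\kappa+1\subseteq N_0$ and $N_i\in N_{i+1}$.

\begin{fact}[{\cite[Section 5]{AM}}]
\label{characteristic}
Let $A$ be a nonempty set of regular cardinals and let $\kappa$ be regular with $|A|<\kappa<\min(A)$. There is a system $\bar f=\langle f^\rho_\gamma:\rho\in\pcf(A),\ \gamma<\rho\rangle$ of members of $\prod A$ with the following property. If $N$ is $\kappa$-presentable and $A,\bar f\in N$, then the function $\rho\mapsto\sup(N\cap\rho)$ on $A$ is the pointwise maximum of finitely many members of $\bar f$.
\end{fact}

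\subsection{Tameness}
\begin{definition}
Let $\theta$ be regular. A set $A$ of regular cardinals greater than $\nu$ is \emph{$\theta$-tame} if $\pcf(b)\subseteq\theta$ for every small $b\subseteq A$. Otherwise $A$ is \emph{$\theta$-wild}.
\end{definition}

Subsets and finite unions of $\theta$-tame sets are $\theta$-tame, and every $\theta$-wild set has a small $\theta$-wild subset. Since a member of $\pcf(b)$ is at most $|\prod b|$, we also have
\begin{equation}
\label{low}
A\subseteq\tau\text{ and }\tau^\nu<\theta\Longrightarrow A\text{ is $\theta$-tame}.
\end{equation}
An infinite union of $\theta$-tame sets may well be $\theta$-wild, as it is whenever a singular cardinal of countable cofinality has a pseudopower that reaches past $\theta$ for the first time.

\subsection{Two lemmas}
The first lemma replaces small sets by finite ones without losing wildness. It matters for us that the finite set depends on nothing but the small set it replaces.

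\begin{lemma}
\label{finite}
Suppose $\sigma=\sigma^\nu$ is infinite and $E$ is a set of at most $\sigma$ regular cardinals, all greater than $\sigma^+$. We can assign to each small $D\subseteq E$ a finite set $F(D)\subseteq\pcf(D)$ so that, for every regular $\theta$ and every small family $\mathcal D$ of small subsets of $E$,
\begin{equation}
\bigcup\mathcal D\text{ is $\theta$-wild}\Longrightarrow\bigcup_{D\in\mathcal D}F(D)\text{ is $\theta$-wild}.
\end{equation}
\end{lemma}

\begin{proof}
Let $C=\bigcup\{\pcf(D):D\in[E]^{\leq\nu}\}$. Then $|C|\leq\sigma^\nu\cdot2^\nu=\sigma$, and all members of $C$ exceed $\sigma^+$. Take $\langle G_\rho:\rho\in C\rangle$ from Fact~\ref{generators}. For each small $D\subseteq E$, choose a finite $F(D)\subseteq\pcf(D)$ such that $D$ is covered by the sets $G_\rho$ for $\rho\in F(D)$.

Given $\mathcal D$, let $F=\bigcup_{D\in\mathcal D}F(D)$. This is a small subset of $\pcf(\bigcup\mathcal D)$, so
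\[
\pcf(F)\subseteq\pcf\Bigl(\bigcup\mathcal D\Bigr)\subseteq C
\]
by Fact~\ref{basic}(2). Hence $F$ is covered by the sets $G_\rho$ for $\rho$ in some finite $F'\subseteq\pcf(F)$. By transitivity, these finitely many sets also cover $\bigcup\mathcal D$. If $F$ is $\theta$-tame, then $F'\subseteq\theta$, and therefore $\pcf(\bigcup\mathcal D)\subseteq\theta$.
\end{proof}

The second lemma is the usual proof of the No Holes Conclusion. We record that one function serves all wild subsets at once.

\begin{lemma}
\label{rows}
Let $\mu$ be $\nu$-closed and let $\tau<\theta$ be regular cardinals greater than $\mu$. Suppose $A$ is a $\theta$-wild set of fewer than $\mu$ regular cardinals greater than $\mu$. Then there is a function $f$ on $A$ such that
\begin{enumerate}
\item $f(\rho)$ is regular and $\nu<f(\rho)<\rho$ for all $\rho\in A$, and
\item $\tau\in\pcf(f[z])$ for every small $\theta$-wild $z\subseteq A$.
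\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $J=J_{<\theta}[A]$ is proper, and $\prod A/J$ is $\tau^+$-directed. Apply Fact~\ref{eub} with $\kappa=(|A|+\nu)^+$ to get a $<_J$-increasing $\tau$-sequence with exact upper bound $g$. The sequence is bounded in $\prod A/J$. So, after changing $g$ on a set in $J$, we may assume that $g(\rho)<\rho$ and $\cf(g(\rho))\geq\kappa$ for all $\rho\in A$. Let $f(\rho)=\cf(g(\rho))$. Then
\begin{equation}
\tau=\tcf\Bigl(\prod_{\rho\in A}f(\rho)/J\Bigr).
\end{equation}
If $z$ is small and $\theta$-wild, then $z\notin J$, so some ultrafilter $U$ on $z$ is disjoint from $J$. The ultraproduct $\prod_{\rho\in z}f(\rho)/U$ has cofinality $\tau$. As $|z|<\min f[z]$, so does the ultraproduct of the set $f[z]$ by the image of $U$.
\end{proof}

\section{The pcf theorem}

\subsection{Degrees}
This section is devoted to the following result.

\begin{theorem}
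\label{pcfthm}
Suppose $\mu$ is $\nu$-closed and $\theta>\mu$ is regular. There is a cardinal $\sigma<\mu$ such that every $A\subseteq(\mu,\theta)\cap\reg$ of cardinality less than $\mu$ is the union of at most $\sigma$ many $\theta$-tame sets.
\end{theorem}

It is enough to prove this when $\cf(\mu)=\aleph_0$. Indeed, suppose it fails for $\mu$ and $\theta$. Starting with $\mu_0=2^\nu$, choose $A_n\subseteq(\mu,\theta)\cap\reg$ of cardinality less than $\mu$ that is not a union of $\mu_n$ many $\theta$-tame sets, and let $\mu_{n+1}=(\mu_n^++|A_n|)^\nu$. Then $\sup_n\mu_n$ is $\nu$-closed, and the sets $A_n$ show that the theorem fails for it as well.

For the rest of the section, then, fix an increasing sequence $\langle\mu_n:n<\omega\rangle$ of infinite cardinals with limit $\mu$ such that $\mu_n^\nu=\mu_n$.

\begin{definition}
The \emph{degree} of a regular cardinal $\rho>\mu$ is the least $n<\omega$, if there is one, such that every subset of $(\mu,\rho)\cap\reg$ of cardinality less than $\mu$ is the union of at most $\mu_n$ many $\rho$-tame sets.
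\end{definition}

Our task is to show that every regular cardinal above $\mu$ has a degree.

\subsection{Lowering a set of cardinals}
The next lemma contains the exchange of limits. It replaces each $\rho$ in a set $A$ by a set $B_\rho$ that is tame below $\rho$, in such a way that every wild subset of $A$ remains wild.

\begin{lemma}
\label{lowering}
Suppose the regular cardinal $\theta>\mu$ has no degree. Let $\sigma=\sigma^\nu<\mu$ be infinite, and let $A\subseteq(\mu,\theta)$ be a set of at most $\sigma$ regular cardinals, all of the same degree $n$. Then there are sets $B_\rho$ of regular cardinals greater than $\nu$, for $\rho\in A$, such that
\begin{enumerate}
\item $B_\rho$ is $\rho$-tame and $|B_\rho|\leq\sigma$,
\item either $B_\rho\subseteq\mu_l$ for some $l<\omega$, or $B_\rho\subseteq(\mu,\rho)$, and
\item if $z\subseteq A$ is small and $\theta$-wild, then $\bigcup_{\rho\in z}B_\rho$ is $\theta$-wild.
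\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ is $\theta$-tame, let every $B_\rho$ be empty. Otherwise choose $m\geq n$ with $\mu_m\geq\sigma$. Since $\theta$ has no degree, there is a set $T\subseteq(\mu,\theta)\cap\reg$ with $|T|<\mu$ that is not a union of $\mu_m$ many $\theta$-tame sets. For each $\tau\in T$, let $f_\tau$ be the function on $A$ given by Lemma~\ref{rows}. We think of the cardinals $f_\tau(\rho)$ as a matrix with rows indexed by $T$ and columns indexed by $A$.

Fix $\rho\in A$. The entries of column $\rho$ are regular cardinals below $\rho$, and there are fewer than $\mu$ of them. Those above $\mu$ fall into at most $\mu_n$ many $\rho$-tame sets, as $\rho$ has degree $n$. Those below $\mu$ fall into countably many sets bounded in $\mu$, and these are $\rho$-tame by (\ref{low}). So there is a function $\pi_\rho:T\to\mu_n$ such that for each $\epsilon<\mu_n$ the set
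\begin{equation}
\label{cell}
\{f_\tau(\rho):\pi_\rho(\tau)=\epsilon\}
\end{equation}
is $\rho$-tame, and is either bounded below $\mu$ or contained in $(\mu,\rho)$.

For a small $z\subseteq A$ and a function $s:z\to\mu_n$, let
\begin{equation}
T_s=\{\tau\in T:\pi_\rho(\tau)=s(\rho)\text{ for all }\rho\in z\}.
\end{equation}
There are at most $(\sigma\cdot\mu_n)^\nu\leq\mu_m$ such functions $s$. By the choice of $T$, some $\tau^*\in T$ belongs to none of those $T_s$ that are $\theta$-tame. In other words, for every small $z\subseteq A$, the set of rows that receive the same colors as row $\tau^*$ throughout $z$ is $\theta$-wild. Choose a small $\theta$-wild subset $y_z$ of this set, and define
\begin{equation}
B_\rho=\{f_\tau(\rho):\tau\in y_z\text{ for some small }z\subseteq A\text{ with }\rho\in z\}.
\end{equation}
Then $|B_\rho|\leq\sigma^\nu=\sigma$, and $B_\rho$ is contained in the set (\ref{cell}) for $\epsilon=\pi_\rho(\tau^*)$. This gives (1) and (2).

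For (3), let $z\subseteq A$ be small and $\theta$-wild, and put
\[
b=\{f_\tau(\rho):\tau\in y_z\text{ and }\rho\in z\}.
\]
This is a small subset of $\bigcup_{\rho\in z}B_\rho$. By Lemma~\ref{rows} we have $y_z\subseteq\pcf(b)$, and so $\pcf(y_z)\subseteq\pcf(b)$ by Fact~\ref{basic}(2). Since $y_z$ is $\theta$-wild, so is $b$.
\end{proof}

\subsection{The coloring}
\begin{proof}[Proof of Theorem~\ref{pcfthm}]
Suppose toward a contradiction that $\theta$ is the least regular cardinal above $\mu$ without a degree. Let $A_0\subseteq(\mu,\theta)\cap\reg$ have cardinality less than $\mu$. We will show that $A_0$ is a \emph{countable} union of $\theta$-tame sets. As $A_0$ is arbitrary, $\theta$ will then have degree $0$.

\smallskip
\emph{Step 1: Lowering repeatedly.}
Fix an infinite $\sigma=\sigma^\nu<\mu$ with $|A_0|\leq\sigma$. We define sets $A_k\subseteq(\mu,\theta)\cap\reg$ of cardinality at most $\sigma$ by recursion on $k<\omega$.

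Given $A_k$, each of its members has a degree by the minimality of $\theta$. For each $n$, apply Lemma~\ref{lowering} to the set of members of $A_k$ of degree $n$. This provides a set $B^k_\rho$ for every $\rho\in A_k$. Call the pair $(k,\rho)$ \emph{low} if $B^k_\rho$ is bounded below $\mu$, and \emph{high} otherwise. Let $F_k$ be the assignment obtained by applying Lemma~\ref{finite} to the union of the sets $B^k_\rho$ with $(k,\rho)$ high, and let
\begin{equation}
A_{k+1}=\bigcup\{F_k(D):(k,\rho)\text{ is high and }D\in[B^k_\rho]^{\leq\nu}\}.
\end{equation}
Then $|A_{k+1}|\leq\sigma$. If $(k,\rho)$ is high, then $B^k_\rho$ is a $\rho$-tame subset of $(\mu,\rho)$, and therefore
\begin{equation}
\label{descent}
F_k(D)\subseteq\pcf(D)\subseteq(\mu,\rho)\quad\text{for all small }D\subseteq B^k_\rho.
\end{equation}
In particular $A_{k+1}\subseteq(\mu,\theta)$.

\smallskip
\emph{Step 2: Defining the colors.}
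Let
\begin{align*}
\Gamma_0&=\{\langle 0,n,l\rangle:n,l<\omega\},\\
\Gamma_{r+1}&=\Gamma_r\cup\{\langle 1,n,S\rangle:n<\omega\text{ and $S$ is a finite subset of }\Gamma_r\}.
\end{align*}
The set $\Gamma=\bigcup_{r<\omega}\Gamma_r$ is countable. We define functions $c_k:A_k\to\Gamma$ by recursion on $\rho$, for all $k$ simultaneously. Let $\rho\in A_k$ have degree $n$.

If $(k,\rho)$ is low, let $c_k(\rho)=\langle 0,n,l\rangle$, where $l$ is least with $B^k_\rho\subseteq\mu_l$.

If $(k,\rho)$ is high, then by (\ref{descent}) the finite set $c_{k+1}[F_k(D)]\subseteq\Gamma$ has already been defined for every small $D\subseteq B^k_\rho$. There are only countably many finite subsets of $\Gamma$, and any countably many members of $([B^k_\rho]^{\leq\nu},\subseteq)$ have an upper bound. So there is a finite $S\subseteq\Gamma$ such that
\begin{equation}
\label{cofinal}
\{D\in[B^k_\rho]^{\leq\nu}:c_{k+1}[F_k(D)]=S\}\text{ is cofinal in }[B^k_\rho]^{\leq\nu}.
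\end{equation}
Choose such an $S$, and let $c_k(\rho)=\langle 1,n,S\rangle$.

\smallskip
\emph{Step 3: Each color class is tame.}
We prove by induction on $r$ that $c_k^{-1}\{\gamma\}$ is $\theta$-tame for all $k<\omega$ and all $\gamma\in\Gamma_r$.

Suppose $z\subseteq c_k^{-1}\{\gamma\}$ is small and $\theta$-wild. The color records the degree, so all members of $z$ were handled by the same application of Lemma~\ref{lowering}. Hence there is a small $\theta$-wild set
\[
b\subseteq\bigcup_{\rho\in z}B^k_\rho.
\]
If $\gamma=\langle 0,n,l\rangle$, then $b\subseteq\mu_l$, which contradicts (\ref{low}).

So $\gamma=\langle 1,n,S\rangle$, where $r>0$ and $S\subseteq\Gamma_{r-1}$. For each $\rho\in z$, use (\ref{cofinal}) to choose a small set $D_\rho$ with
\[
b\cap B^k_\rho\subseteq D_\rho\subseteq B^k_\rho\quad\text{and}\quad c_{k+1}[F_k(D_\rho)]=S.
\]
The union of the sets $D_\rho$ includes $b$, so $\bigcup_{\rho\in z}F_k(D_\rho)$ is $\theta$-wild by Lemma~\ref{finite}. On the other hand,
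\begin{equation}
\bigcup_{\rho\in z}F_k(D_\rho)\subseteq\bigcup_{\gamma'\in S}c_{k+1}^{-1}\{\gamma'\},
\end{equation}
and by the induction hypothesis the right-hand side is a finite union of $\theta$-tame sets. This contradiction completes the induction.

Thus $c_0$ partitions $A_0$ into countably many $\theta$-tame sets, as required.
\end{proof}

\section{From pcf theory to covering}

\subsection{Preparations}
We now prove Theorem~\ref{main}. Once more we may assume $\cf(\mu)=\aleph_0$. For if the theorem fails for $\mu$ and $\lambda$, then for each $\sigma<\mu$ there is a $\tau<\mu$ such that no family of cardinality $\lambda$ works, with $\sigma$ pieces, for all sets of cardinality at most $\tau$. (Otherwise we could take the union of the families for the various $\tau<\mu$.) Closing off as in Subsection~3.1 produces a $\nu$-closed cardinal of countable cofinality, at most $\mu$, for which the theorem fails at $\lambda$.

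So let $\mu=\sup_n\mu_n$, where the $\mu_n$ are increasing and $\mu_n^\nu=\mu_n$. Let $\sigma<\mu$ be an infinite cardinal given by Theorem~\ref{pcfthm} for $\theta=\lambda^+$. Fix a model $M$ of cardinality $\lambda$ with $\lambda+1\subseteq M$, and let
\begin{equation}
\mathcal P=M\cap[\lambda]^{\leq\nu}.
\end{equation}
Since $\mu_n^\nu\leq\lambda$, every function from $\nu$ into some $\mu_n$ belongs to $M$.

For each limit ordinal $\eta\leq\lambda$, let $u_\eta:\cf(\eta)\to\eta$ be the $<^*$-least increasing continuous cofinal function. For each $\gamma<\lambda$, let $e_\gamma:\gamma\to|\gamma|$ be the $<^*$-least bijection.

Suppose $X\in[\lambda]^{<\mu}$ is given. Let $\kappa=\mu_n^+$ for some $n$ with $|X|\leq\mu_n$, and let $N$ be a $\kappa$-presentable model with $X\cup\{\lambda\}\subseteq N$. Since $\kappa$ is regular and $\kappa^\nu=\kappa$, every small subset of $N$ is a member of $N$. Put
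\[
A=N\cap\reg\cap(\mu,\lambda],\qquad \delta_\rho=\sup(N\cap\rho)\quad\text{for }\rho\in A.
\]
Each $\delta_\rho$ has cofinality $\kappa$, and $N$ includes a club in $\delta_\rho$, namely a tail of the ordinals $\sup(N_i\cap\rho)$. It follows that
\begin{equation}
\label{meet}
N\cap\operatorname{ran}(u_{\delta_\rho})\text{ is cofinal in }\delta_\rho.
\end{equation}
By the choice of $\sigma$, we can partition $A$ into at most $\sigma$ many $\lambda^+$-tame sets, which we call \emph{cells}.

\begin{lemma}
\label{inM}
If $b\in M$ is a nonempty small subset of a cell, then $\langle\delta_\rho:\rho\in b\rangle\in M$.
\end{lemma}

\begin{proof}
Both $b$ and $\kappa$ lie in $M\cap N$, hence so does the $<^*$-least system $\bar f$ satisfying Fact~\ref{characteristic} for $b$ and $\kappa$. Since $\pcf(b)\subseteq\lambda+1\subseteq M$, each function $f^\rho_\gamma$ belongs to $M$. The function $\langle\delta_\rho:\rho\in b\rangle$ is the pointwise maximum of finitely many of them.
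\end{proof}

\subsection{Proof of the Main Theorem}
Fix $x\in X$. We define ordinals $x_l$ and cardinals $\eta_l$ in $N$ with $x_l<\eta_l$, beginning with $x_0=x$ and $\eta_0=\lambda$. If $\eta_l<\mu$ we stop. Otherwise let $\rho_l=\cf(\eta_l)$, which differs from $\mu$ because $\mu$ is singular. By elementarity there is a $\beta\in N\cap\rho_l$ with $x_l<u_{\eta_l}(\beta)$. We choose one such ordinal $\beta_l$, together with an index $\iota_l<\mu$, as follows.
\begin{itemize}
\item If $\rho_l<\mu$, let $\beta_l$ be any of them and let $\iota_l=\beta_l$.
\item If $\rho_l>\mu$, then $\rho_l\in A$. Using (\ref{meet}), choose $\beta_l$ of the form $u_{\delta_{\rho_l}}(\iota_l)$ with $\iota_l<\kappa$.
\end{itemize}
Now let
\begin{equation}
\gamma_l=u_{\eta_l}(\beta_l),\qquad \eta_{l+1}=|\gamma_l|,\qquad x_{l+1}=e_{\gamma_l}(x_l).
\end{equation}
All three are in $N$, and $x_{l+1}<\eta_{l+1}<\eta_l$. The process therefore stops at some finite stage $k$.

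Color $x$ by the following information:
\begin{itemize}
\item the number $k$,
\item the least $n$ such that $\iota_0,\dots,\iota_{k-1}$ and $x_k$ are all less than $\mu_n$, and
\item for each $l<k$, whether $\rho_l>\mu$, and if so the cell containing $\rho_l$.
\end{itemize}
There are at most $\sigma$ colors. To finish, we show that every nonempty small set of points of the same color belongs to $M$.

Enumerate such a set as $\langle x^\xi:\xi<\nu\rangle$, allowing repetitions. Write $\bar\eta_l$ for the sequence $\langle\eta^\xi_l:\xi<\nu\rangle$, and similarly for the other data. The sequences $\bar\iota_l$ for $l<k$, and the sequence $\bar x_k$, take their values in a fixed $\mu_n$. So they are in $M$.

We claim that $\bar\eta_l\in M$ for each $l\leq k$ and $\bar\gamma_l\in M$ for each $l<k$. The sequence $\bar\eta_0$ is constant. Suppose $\bar\eta_l\in M$ and $l<k$, so that $\bar\rho_l\in M$. If the values of $\bar\rho_l$ are below $\mu$, then $\bar\beta_l=\bar\iota_l\in M$. If not, the range of $\bar\rho_l$ is a small subset of one cell and belongs to $M$. By Lemma~\ref{inM},
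\[
\langle\delta_{\rho^\xi_l}:\xi<\nu\rangle\in M,
\]
and this sequence together with $\bar\iota_l$ determines $\bar\beta_l$. In both cases $\bar\beta_l\in M$, and therefore $\bar\gamma_l$ and $\bar\eta_{l+1}$ are in $M$. This proves the claim.

Finally, $x^\xi_l=e_{\gamma^\xi_l}^{-1}(x^\xi_{l+1})$. Working backward from $\bar x_k$, we obtain $\bar x_0\in M$. Hence $\{x^\xi:\xi<\nu\}\in\mathcal P$, and Theorem~\ref{main} is proved.\qed

\section{Applications}

\subsection{Density and finitely many exceptions}
The first consequence places no upper bound on the size of the sets considered.

\begin{corollary}
\label{exceptions}
Let $\lambda$ be an infinite cardinal. For all but finitely many of the regular cardinals $\kappa\in(\nu,\lambda]$ satisfying $(\forall\tau<\kappa)[\tau^\nu<\kappa]$, there is a family $\mathcal P\subseteq[\lambda]^{\leq\nu}$ of cardinality $\lambda$ such that every $X\in[\lambda]^\kappa$ has a subset $Y$ of cardinality $\kappa$ with $[Y]^{\leq\nu}\subseteq\mathcal P$.
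\end{corollary}

\begin{proof}
If $\kappa_0<\kappa_1<\cdots$ were exceptions, then $\mu=\sup_n\kappa_n\leq\lambda$ would be $\nu$-closed. Take $\sigma$ and $\mathcal P$ from Theorem~\ref{main}. If $\kappa_n>\sigma$ and a set of cardinality $\kappa_n$ is split into $\sigma$ pieces, then one piece has cardinality $\kappa_n$. So $\kappa_n$ is not an exception.
\end{proof}

For the remainder of this section, let
\begin{equation}
\mu=(2^\nu)^{+\omega}.
\end{equation}

\begin{corollary}
\label{density}
For each $\lambda\geq2^\nu$ there are an infinite cardinal $\sigma\in[2^\nu,\mu)$ and a family $\mathcal P\subseteq[\lambda]^\nu$ of cardinality at most $\lambda$ such that every $X\in[\lambda]^{\sigma^+}$ includes a member of $\mathcal P$.

Consequently, if $\mathcal A$ is a family of subsets of $\lambda$, each of cardinality at least $\sigma^+$, and any two of them meet in fewer than $\nu$ points, then $|\mathcal A|\leq\lambda$.
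\end{corollary}

\begin{proof}
If $\lambda<\mu$, then $\lambda^\nu=\lambda$ and we take $\mathcal P=[\lambda]^\nu$. Otherwise apply Theorem~\ref{main}, increasing $\sigma$ to be at least $2^\nu$. A set of cardinality $\sigma^+$ has a piece of cardinality $\sigma^+$, and any $\nu$ points of that piece form a member of $\mathcal P$. For the last statement, no member of $\mathcal P$ is contained in two members of $\mathcal A$.
\end{proof}

\subsection{Representations}
Theorem~\ref{pcfthm} also limits the ways in which a cardinal can be represented.

\begin{corollary}
For each $\lambda\geq\mu$ there is an infinite $\sigma<\mu$ with the following properties, for all $A\subseteq(\mu,\lambda]\cap\reg$ of cardinality less than $\mu$.
\begin{enumerate}
\item If $J$ is a proper $\sigma^+$-complete ideal on $A$, then there is a $J$-positive $B\subseteq A$ such that $\pcf(b)\subseteq\lambda+1$ for all $b\in[B]^{\leq\nu}$.
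\item If $|A|>\sigma$, then $\prod A/[A]^{<\nu}$ is not $\lambda^+$-directed.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\sigma\geq\nu$ from Theorem~\ref{pcfthm} for $\theta=\lambda^+$, and split $A$ into $\sigma$ many $\lambda^+$-tame sets. In (1), one of these is $J$-positive. In (2), one of them has a subset $b$ of cardinality $\nu$. If the product were $\lambda^+$-directed, then a uniform ultrafilter on $b$ would give a member of $\pcf(b)$ greater than $\lambda$.
\end{proof}

\subsection{Filtrations}
The remaining two applications follow the scheme used by Soukup~\cite{soukup} and Kojman~\cite{splitting,alon}, with Corollary~\ref{density} in place of the Revised GCH. Both rest on the same lemma.

\begin{lemma}
\label{filtration}
Suppose $\mu\leq\rho<\lambda=|W|$ and $H:[W]^{\leq\nu}\to[W]^{\leq\rho}$. Then $W$ is the union of an increasing continuous chain $\langle W_\alpha:\alpha<\cf(\lambda)\rangle$ of sets of cardinality less than $\lambda$, with $W_0=\emptyset$, such that for every $\alpha$:
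\begin{enumerate}
\item $H(\{w\})\subseteq W_\alpha$ for all $w\in W_\alpha$, and
\item each $X\subseteq W_\alpha$ with $|X|\geq\mu$ has a subset $Y$ of cardinality $\nu$ with $H(Y)\subseteq W_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $U\subseteq W$ \emph{$\sigma$-saturated} if $H(\{w\})\subseteq U$ for all $w\in U$, and each $X\in[U]^{\sigma^+}$ has a subset $Y$ of cardinality $\nu$ with $H(Y)\subseteq U$.

For a cardinal $\kappa\in[\rho,\lambda)$, let $\sigma(\kappa)$ be given by Corollary~\ref{density}. We claim that every $U_0\in[W]^\kappa$ is contained in a $\sigma(\kappa)$-saturated set of cardinality $\kappa$. Given $U_j$, take a family $\mathcal P_j\subseteq[U_j]^\nu$ as in that corollary. Form $U_{j+1}$ by adding to $U_j$ the sets $H(Y)$ for $Y\in\mathcal P_j$ and the sets $H(\{w\})$ for $w\in U_j$. Then $\bigcup_{j<\omega}U_j$ is as required, since any of its subsets of cardinality $\sigma(\kappa)^+$ meets some $U_j$ in a set of that cardinality.

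If $\cf(\lambda)=\aleph_0$, we simply take an increasing $\omega$-sequence of such sets exhausting $W$. Suppose $\cf(\lambda)>\aleph_0$. The function $\sigma(\kappa)$ takes only countably many values, so it has a constant value $\sigma$ on a cofinal subset of the cardinals less than $\lambda$. We can therefore build the chain with $W_\alpha$ being $\sigma$-saturated for every successor $\alpha$.

It remains to check (2) for a limit $\alpha$. The union of an increasing chain of sets of cardinality at most $\sigma$ has cardinality at most $\sigma^+<\mu$. So if $X\subseteq W_\alpha$ and $|X|\geq\mu$, then $|X\cap W_{\beta+1}|\geq\sigma^+$ for some $\beta<\alpha$, and we use the saturation of $W_{\beta+1}$.
\end{proof}

\subsection{Almost disjoint families}
A family $\mathcal A$ of sets of cardinality $\rho$ is \emph{essentially disjoint} if one can delete fewer than $\rho$ points from each member so that what remains is pairwise disjoint. Such a family has property~B: some set meets every member and includes none. The study of these properties for almost disjoint families goes back to Miller and to Erd\H{o}s and Hajnal~\cite{EH}. Hajnal, Juh\'asz, and Shelah~\cite{HJS} showed from large cardinals that property~B can fail for sets of cardinality $\aleph_1$ with finite intersections.

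\begin{theorem}
Suppose $\rho\geq(2^\nu)^{+\omega}$, and $\mathcal A$ is a family of sets of cardinality $\rho$, any two of which meet in fewer than $\nu$ points. Then $\mathcal A$ is essentially disjoint.
\end{theorem}

\begin{proof}
We use induction on $|\mathcal A|$. If $|\mathcal A|\leq\rho$, well-order $\mathcal A$ in type at most $\rho$, and delete from each set its intersection with the earlier ones.

Otherwise let $W$ be the disjoint union of $\mathcal A$ and $\bigcup\mathcal A$. Define $H(\{A\})=A$ for $A\in\mathcal A$. For $Y\subseteq\bigcup\mathcal A$ of cardinality $\nu$, let $H(Y)=\{A\in\mathcal A:Y\subseteq A\}$, a set with at most one member. Let $H$ be empty elsewhere, and take the chain from Lemma~\ref{filtration}.

If $A\in\mathcal A\cap W_\alpha$ then $A\subseteq W_\alpha$, while if $A\in\mathcal A\setminus W_\alpha$ then $|A\cap W_\alpha|<\mu$. Apply the induction hypothesis to each family $\mathcal A\cap(W_{\alpha+1}\setminus W_\alpha)$, and in addition delete $A\cap W_\alpha$ from each of its members $A$. The remaining sets are pairwise disjoint.
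\end{proof}

Thus, if $2^{\aleph_0}<\aleph_\omega$, every family of sets of cardinality $\aleph_\omega$ with finite pairwise intersections is essentially disjoint.

\subsection{Coloring numbers}
A graph has \emph{list-chromatic number} at most $\nu$ if, whenever each vertex is given a list of $\nu$ colors, there is a proper coloring that chooses from the lists. It has \emph{coloring number} at most $\mu$ if its vertices can be well-ordered so that each has fewer than $\mu$ earlier neighbors.

\begin{theorem}
A graph with list-chromatic number at most $\nu$ has coloring number at most $(2^\nu)^{+\omega}$.
\end{theorem}

\begin{proof}
We first recall why a set $Y$ of $\nu$ vertices has fewer than $2^\nu$ common neighbors. Give the members of $Y$ pairwise disjoint lists. There are $2^\nu$ ways to choose one color from each of these lists. If $Y$ had $2^\nu$ common neighbors, we could arrange that the range of each such choice is the list of one of them, and no proper coloring would exist.

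Now use induction on the number of vertices. If there are at most $\mu$, any well-ordering of type at most $\mu$ will do. Otherwise let $W$ be the vertex set. Let $H(Y)$ be the set of common neighbors of $Y$ when $|Y|=\nu$, and let $H(Y)$ be empty when $|Y|<\nu$. In the chain given by Lemma~\ref{filtration} with $\rho=\mu$, a vertex outside $W_\alpha$ has fewer than $\mu$ neighbors in $W_\alpha$. Well-order each set $W_{\alpha+1}\setminus W_\alpha$ by the induction hypothesis, and place these blocks one after another.
\end{proof}

\section{Questions}

\subsection{The last exponentiation}
The essential use of $\nu$-closure in our argument is the count of the functions $s$ in Lemma~\ref{lowering}. If $2^\nu$ is larger than $|T|$, then distinct rows of the matrix may receive almost disjoint patterns of colors on a small set of columns, and there need be no row like $\tau^*$.

\begin{question}
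Does Theorem~\ref{pcfthm} hold for $\nu=\aleph_0$ and $\mu=\aleph_\omega$ without the assumption $2^{\aleph_0}<\aleph_\omega$?
\end{question}

Shelah's conjecture implies a positive answer.

\subsection{A uniform bound}
Our proof, like Shelah's, gives no control over the dependence of $\sigma$ on $\lambda$. Under GCH we have $(2^\nu)^{+\omega}=\beth_\omega(\nu)$, so the results of this paper have no bearing on whether a finite iterate of the exponential would be enough.

\begin{question}
Is there an $n<\omega$ such that Corollary~\ref{density} holds with $\sigma=(2^\nu)^{+n}$ for every $\lambda$?
\end{question}

\end{document}
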